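\documentclass[pra,amsmath,amsfonts,amssymb]{revtex4}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Resonance condition and gain--recoil law for gap solitons scattered by PT-symmetric defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering of small-amplitude gap solitons (GSs) by a localized parity-time (PT) symmetric defect is treated analytically, with error bounds, at any band edge of the periodic nonlinear Schr\"odinger equation. No expansion in the defect strength is made. An exact metric operator gives a criterion for the linear stability of the lattice with the defect. Under this criterion the collision is governed by two real numbers, $c$ and $s$, read from one transfer matrix. Resonant transmission is confined to narrow windows around the curves $c=0$. Outside them a GS of quasi-momentum $q$ is reflected with $R\simeq1+4qs/c$, whatever its width. This follows from a nonlinear conservation law which makes the gain of norm proportional to the recoil. The resonance line shape for broad GSs, the relation to defect modes, and the role of the effective mass are also derived.
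\end{abstract}
\maketitle

\section{Introduction}

Media with balanced gain and loss can have real spectra~\cite{Bender} and yet amplify or damp the waves they scatter. The consequences for solitons are reviewed in~\cite{reviews}. Collisions with localized parity-time (PT) symmetric defects have been studied in waveguide arrays~\cite{Suchkov} and in uniform Kerr media~\cite{Khawaja,Karjanto}, by simulations and by linear or collective-coordinate approximations.

For gap solitons (GSs), Abdullaev, Brazhnyi and Salerno~\cite{ABS} found numerically that a PT defect reflects a slow GS except in narrow windows of parameters. As in the conservative case~\cite{BS}, the windows appear where a defect mode has the energy and norm of the incoming GS. These authors also observed amplified and damped reflection, and an approximate correspondence between GSs of opposite effective masses. They noted that the effective mass description had not been proved in the PT setting.

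The rigorous results known to us concern real potentials. The envelope equation has been justified for perfect lattices~\cite{Busch}, and weak defects have been reduced to delta potentials in the linear eigenvalue problem~\cite{DVW}. Without a lattice, a narrow linear potential becomes an impenetrable wall unless it has a zero-energy resonance~\cite{GH}, and fast solitons split according to the linear scattering coefficients~\cite{HMZ,HM}. A PT defect in a lattice raises a further difficulty. Neither norm nor energy is conserved, and one complex eigenvalue, associated with any of the gaps, can destroy the solution long before a slow collision is over.

The aim of this paper is to derive the scattering laws from the full equation. We construct an exact metric operator that excludes such instabilities under an explicit criterion. We then reduce the collision to a point interaction, with an error bound that is uniform across the resonances. From this we obtain a law relating gain to recoil, the location and width of the transmission windows, and the amplification outside them. These results hold for any fixed ratio of GS amplitude to velocity. For broad GSs we also obtain the whole line shape.

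The paper is organized as follows. Section II presents the model, the stability criterion and the reduction. The scattering laws are derived in Sec.~III. Section IV deals with the direction of incidence and the sign of the effective mass, and Sec.~V summarizes the results and their limits. The two longer proofs are in the Appendices.

\section{The model}

We consider the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
i\Psi_t=H\Psi+\sigma|\Psi|^2\Psi,\qquad H=H_0+V_d,\qquad H_0=-\partial_x^2+V_{ol},\qquad V_d=\eta f(x)+i\xi g(x).
\end{equation}
The lattice $V_{ol}$ is smooth, real, even and periodic. The functions $f$ and $g$ are real and smooth, with $f$ even and $g$ odd. They are \emph{rapidly decreasing}, by which we mean that they and their derivatives decay faster than every exponential. The case of Ref.~\cite{ABS} is
\begin{equation}\label{gauss}
V_{ol}=V_0\cos2x,\qquad f=\frac{e^{-x^2/2\Delta^2}}{\sqrt{2\pi}\,\Delta},\qquad g=xf .
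\end{equation}

Let $E_0$ be an edge of any open gap, including the semi-infinite one. Its real Bloch function $\varphi$ is even or odd. We normalize it by $\langle\varphi^2\rangle=1$, where brackets denote the mean over a period. The operator $H_0-E_0$ is invertible on the (anti)periodic functions orthogonal to $\varphi$. Define
\begin{equation}
\varphi_1=2(H_0-E_0)^{-1}\varphi',\qquad \psi=x\varphi+\varphi_1,\qquad D=1+2\langle\varphi\varphi_1'\rangle,\qquad \chi=\sigma\langle\varphi^4\rangle .
\end{equation}
Then $H_0\psi=E_0\psi$, and $\psi$ has the parity opposite to $\varphi$. Averaging the Wronskian gives $\varphi\psi'-\varphi'\psi=D\ne0$. The effective mass is $1/(2D)$, and bright GSs require $D\chi<0$.

\subsection{Transfer matrix and linear stability}

As $x\to\pm\infty$, every solution of $Hy=\lambda y$ equals a solution of $H_0y=\lambda y$ up to a rapidly decreasing term. Let ${\bf v}_\pm$ be the coordinates of these limits in a basis made of one even and one odd solution, real for real $\lambda$. Then ${\bf v}_+=M(\lambda){\bf v}_-$ with $\det M=1$. We put
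\begin{equation}
s(\lambda)=\frac{M_{11}(\lambda)-M_{22}(\lambda)}{2i},
\end{equation}
which is independent of the basis up to sign. For real $\lambda$ the function $\bar y(-x)$ is again a solution. Hence $M^{-1}=\sigma_3\overline M\sigma_3$, where $\sigma_3={\rm diag}(1,-1)$, and $s(\lambda)$ is real. In particular, in the basis $(\varphi,\psi)$,
\begin{equation}\label{M}
M(E_0)=\begin{pmatrix}a&b\\ c&\bar a\end{pmatrix},\qquad b,c\in\mathbb R,\qquad |a|^2-bc=1,\qquad s\equiv s(E_0)=\im a .
\end{equation}
Note that $c=0$ exactly when $Hy=E_0y$ has a bounded nonzero solution.

We call the defect $(\eta,\xi)$ \emph{admissible} if $|s(\lambda)|<1$ at all real points $\lambda$ of the spectrum of $H$, and if this remains true as $\xi$ is reduced to zero. The test involves only an ordinary differential equation at real energies. Since $E_0$ is in the spectrum, it implies $|s|<1$.

\medskip\noindent{\bf Result 1.} {\it The admissible defects form an open set containing the whole line $\xi=0$. For each of them there is a bounded, positive, boundedly invertible operator $\Theta$ with $\Theta H=H^\dagger\Theta$. Hence the spectrum of $H$ is real, and $e^{-itH}$ is bounded in $L^2$ and $H^1$, uniformly in $t\in\mathbb R$ and on compact sets of admissible defects.}
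\medskip

The proof is in Appendix A. Without a lattice and for $\lambda>0$, the inequality $|s(\lambda)|<1$ is the known condition for the unbroken phase of the scattering matrix~\cite{Ge}. Result 1 also shows that the symmetry breaking threshold quoted in~\cite{ABS}, which is proportional to $|\eta|$, cannot hold for small $\eta$. Even at $\eta=0$ the spectrum is real for an interval of $\xi$.

\subsection{Envelope equation}

Let $\e\ll1$ measure the GS amplitude, and put $X=\e x$, $\tau=\e^2t$. We shall show that the envelope obeys
\begin{equation}\label{env}
iA_\tau=-DA_{XX}+\chi|A|^2A\quad(X\ne0),\qquad
\begin{pmatrix}A^+\\ \e A_X^+\end{pmatrix}=M(E_0)\begin{pmatrix}A^-\\ \e A_X^-\end{pmatrix},
\end{equation}
where the superscripts denote limits at $X=\pm0$. The matching condition is a PT-symmetric point interaction~\cite{AFK}. It implies
\begin{equation}\label{inv}
cA^-=\e(A_X^+-\bar aA_X^-),\qquad cA^+=\e(aA_X^+-A_X^-),
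\end{equation}
and is equivalent to these relations when $c\ne0$.

The initial envelope $A_0$ may be any nonzero smooth function with compact support in $X<0$. For a GS it is the profile
\begin{equation}\label{sol}
\alpha\sqrt{2|D/\chi|}\;{\rm sech}[\alpha(X-X_0)]\,e^{ikX},\qquad Dk>0,
\end{equation}
with its far tails cut off. The quasi-momentum of the GS, measured from the band edge, is $q=\e k$, and its velocity is $2Dq$. We launch
\begin{equation}\label{init}
\Psi(x,0)=\e\left[A_0(\e x)\varphi(x)+\e A_0'(\e x)\varphi_1(x)\right]+O(\e^{5/2})\quad\text{in }H^1 .
\end{equation}
The coefficients $T$ and $R$ are the integrals of $|\Psi(x,t)|^2$ over $x>0$ and $x<0$, divided by the initial norm $\int|\Psi(x,0)|^2dx$. We also write
\begin{equation}
N(\tau)=\int|A|^2dX,\qquad P(\tau)=\im\int_{X\neq0}\bar AA_X\,dX,\qquad \mu=\frac{\e}{\e+|c|}.
\end{equation}

From now on the defect ranges over a compact admissible set, $0\le\tau\le\tau_0$ with $\tau_0$ arbitrary but fixed, and $\|\cdot\|$ is the $L^2$ norm. Constants may depend on this set, on $A_0$, on $\tau_0$ and on the bound $\Lambda$ below. They do not depend on $\e$ or on the defect. Note that $\e\le C\mu$ and $|c|\mu\le\e$.

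\medskip\noindent{\bf Result 2.} {\it Suppose that the solution of Eq.~(\ref{env}) satisfies $|A|\le\Lambda$ up to time $\tau_0$. Then each derivative of $A$ is bounded in $L^2$ and $L^\infty$ on both half-lines, and $\partial_\tau^jA^\pm=O(\mu)$. For small $\e$ the solution of Eqs.~(\ref{nls}), (\ref{init}) exists up to $t=\tau_0/\e^2$, and}
\begin{equation}\label{red}
\frac{\|\Psi-\e A\varphi e^{-iE_0t}\|}{\|\Psi(0)\|}=O(\e^{1/2}),\qquad
T=\int_0^\infty\frac{|A|^2dX}{N(0)}+O(\e\mu),\qquad R=\int_{-\infty}^0\frac{|A|^2dX}{N(0)}+O(\e\mu).
\end{equation}

This is proved in Appendix B, together with the following \emph{comparison estimate}. Let $\hat A$ be bounded in $H^2$ on both half-lines and satisfy the initial and matching conditions. If it solves the differential equation in (\ref{env}) up to a sufficiently small residual $\varrho$, then $A$ is bounded up to time $\tau_0$ and
\begin{equation}\label{comp}
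\|A-\hat A\|\le C\int_0^{\tau_0}\|\varrho\|\,d\tau .
\end{equation}
We use this estimate to verify the hypothesis $|A|\le\Lambda$ in Results 4 and 5.

\section{Scattering of GS by a PT defect: analytical results}

\subsection{Gain and recoil}

A PT defect conserves neither norm nor momentum, but it conserves a combination of them. Put $Q(\tau)=\e P(\tau)/N(0)$, so that $Q(0)=q$ for the profile (\ref{sol}).

\medskip\noindent{\bf Result 3.} {\it Under the hypothesis of Result 2, at every stage of the collision,}
\begin{equation}\label{law}
c\,(T+R-1)=2s\,[Q(0)-Q(\tau)]+O(\e^2).
\end{equation}

To prove it, write $[\![F]\!]=F^+-F^-$. The local conservation laws of the NLSE give
\begin{equation}
\frac{dN}{d\tau}=2D\,[\![\im\bar AA_X]\!],\qquad
\frac{dP}{d\tau}=[\![D|A_X|^2-\tfrac12\chi|A|^4-\im\bar AA_\tau]\!].
\end{equation}
Insert Eq.~(\ref{inv}) in the first relation. The mixed products of $A_X^+$ and $A_X^-$ cancel, leaving $c\,dN/d\tau=-2\e sD[\![|A_X|^2]\!]$. Therefore
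\begin{equation}\label{bal}
\frac{d}{d\tau}(cN+2\e sP)=-2\e s\,[\![\tfrac12\chi|A|^4+\im\bar AA_\tau]\!].
\end{equation}
Now $A^+=aA^-+\e bA_X^-$ and $|a|^2-1=bc$, so the last jump is $O(|c|\mu^2+\e\mu)=O(\e\mu)$. Integration in $\tau$ and Eq.~(\ref{red}) give (\ref{law}).

The GS may split, radiate or be trapped without affecting this law. In the limit problem $\e\to0$ with $\kappa=c/\e$ fixed, the jump in (\ref{bal}) vanishes and $\kappa N+2sP$ is an exact integral of motion. A momentum-type integral is known for the special potentials of Wadati form~\cite{Zez}, and plane waves obey the generalized unitarity relation of~\cite{Ge}. Equation (\ref{law}) is nonlinear and requires no special shape of the defect.

\subsection{GS away from resonance}

Let $A^w$ be the solution of the NLSE on $X<0$ with initial value $A_0$ and a hard wall, $A^w(0,\tau)=0$. It is smooth and global, because its odd extension solves the cubic NLSE on the line. We set $A^w=0$ for $X>0$ and denote the corresponding value of $Q$ by $Q^w$.

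\medskip\noindent{\bf Result 4.} {\it If $\e/|c|$ is sufficiently small, then $A$ is bounded, $\|A-A^w\|=O(\e/|c|)$, and}
\begin{equation}\label{off}
T=O(\e^2/c^2),\qquad R=1+\frac{2s}{c}\,[Q(0)-Q^w(\tau)]+O(\e^2/c^2).
\end{equation}

Let $\zeta(X)$ be a smooth cutoff of compact support, equal to one near $X=0$. Define
\begin{equation}
\hat A=A^w-\frac{\e}{c}\,A_X^w(-0,\tau)\,\zeta(X)\times\begin{cases}\bar a,&X<0,\\ 1,&X>0.\end{cases}
\end{equation}
This function satisfies Eq.~(\ref{inv}) and the initial condition, and its residual is $O(\e/|c|)$. Equation (\ref{comp}) gives the first claim, and Eq.~(\ref{red}) then gives the bound on $T$. Since $A^w$ vanishes at the origin, an integration by parts yields
\[
|P-P^w|\le\|A-A^w\|\,(\|A_X\|+\|A^w_X\|).
\]
The formula for $R$ now follows from (\ref{law}).

The hard wall problem is solved by the method of images. The odd two-soliton solution describes a soliton of arbitrary amplitude which arrives with wave number $k$ and leaves with $-k$~\cite{images}. Take for $A_0$ its profile at an early time, when it is close to (\ref{sol}), and truncate it smoothly. The flow of the hard wall problem is continuous in $H^1$, so after the collision
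\begin{equation}\label{gain}
R=1+\frac{4qs}{c}\,(1+\nu)+O(\e^2/c^2).
\end{equation}
Here $\nu$ is independent of $\e$ and of the defect. It can be made arbitrarily small by launching earlier, observing later and then truncating more finely.

The amplification is thus proportional to the velocity and independent of the GS width, even when the collision is strongly nonlinear. Its sign is that of $qs/c$, which is not decided by whether the GS meets gain or loss first.

\subsection{Resonant transmission}

By Result 4, a finite fraction of the GS can be transmitted only if $c=O(\e)$. The next result describes the inside of this window.

\medskip\noindent{\bf Result 5.} {\it (i) Let $A^0$ solve the NLSE on the whole line, without defect, with initial value $A_0$. If $d=|s|+|c|/\e+\e$ is sufficiently small, then $A$ is bounded and equals $A^0$ up to $O(d)$ in $L^2$, apart from a constant sign on $X>0$. Hence $T$ and $R$ have their defect-free values up to $O(d)$, for any fixed $\alpha$ and $k$.

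(ii) Let $A_0=\alpha h(\alpha X)e^{ikX}$, where $h\in C_0^\infty(-\infty,0)$ and $k$ are fixed, $Dk>0$ and $\alpha$ is small. Choose $\tau_0=C_0/\alpha$, with $2DkC_0>|\inf{\rm supp}\,h|$. Then $A$ is bounded, and at time $\tau_0$, uniformly in the defect,
\begin{equation}\label{shape}
T=\frac1{1-s^2+\delta^2},\qquad R=\frac{(\delta+s)^2}{1-s^2+\delta^2},\qquad \delta=\frac{c}{2q},
\end{equation}
up to errors $C\alpha+C_\alpha\e$, where $C$ does not depend on $\alpha$.}
\medskip

For (i), Eq.~(\ref{M}) gives $a=\pm1+O(d)$. Take $\hat A=A^0$ for $X<0$ and $\hat A=\pm A^0+(z_0+z_1X)\zeta(X)$ for $X>0$, where
\[
z_0=(a\mp1)A^0+\e bA^0_X,\qquad z_1=(c/\e)A^0+(\bar a\mp1)A^0_X
\]
are evaluated at $X=0$. The matching condition holds and the residual is $O(d)$, so Eq.~(\ref{comp}) applies.

For (ii) we compare with linear scattering, following the idea of~\cite{HMZ}. The plane wave equal to $e^{ikX}+r_0e^{-ikX}$ on the left and to $t_0e^{ikX}$ on the right satisfies the matching condition when
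\begin{equation}
t_0=\frac{2q}{2q\re a+i(c-bq^2)},\qquad r_0=-i\Big(s+\frac{c+bq^2}{2q}\Big)t_0 .
\end{equation}
By Eq.~(\ref{M}), the denominator of $t_0$ has squared modulus $4q^2(1-s^2)+(c+bq^2)^2$. Thus $|t_0|^2$ and $|r_0|^2$ are given by (\ref{shape}) with $\delta$ shifted by $bq/2=O(\e)$. Both are at most $1/(1-s^2)$.

With $v=2Dk$, consider
\[
\alpha e^{-iDk^2\tau}\times\begin{cases}h(\alpha(X-v\tau))e^{ikX}+r_0h(-\alpha(X+v\tau))e^{-ikX},&X<0,\\ t_0h(\alpha(X-v\tau))e^{ikX},&X>0.\end{cases}
\]
Only the terms containing $h'$ in the derivatives at $X=\pm0$ violate the matching condition. We remove them by subtracting
\[
\alpha^2\gamma_\pm e^{-iDk^2\tau}h'(-\alpha v\tau)\,\zeta(\alpha X)\,\frac{\sin kX}{k},\qquad\gamma_-=1-r_0,\quad\gamma_+=t_0,
\]
on $\pm X>0$. The resulting $\hat A$ has a residual $O(\alpha^3)$ on a set of length $O(1/\alpha)$, so $\|\varrho\|=O(\alpha^{5/2})$.

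Since $\tau_0$ now depends on $\alpha$, we track the constant in (\ref{comp}). Cut off the nonlinearity, as in Appendix B, at $|A|=C\alpha$ with $C$ large. Its Lipschitz constant is then $O(\alpha^2)$. Gronwall's inequality gives $\|A-\hat A\|=O(\alpha^{3/2})$ and $\|A\|+\|A_\tau\|=O(\alpha^{1/2})$. By the equation, $\|A\|_{H^2}=O(\alpha^{1/2})$ as well. The inequality
\begin{equation}\label{interp}
\sup|u|\le C\|u\|^{3/4}\|u\|_{H^2}^{1/4}
\end{equation}
gives $\sup|A-\hat A|=O(\alpha^{5/4})$, so the cutoff is never reached. Since $\|A_0\|$ is proportional to $\alpha^{1/2}$, the relative error is $O(\alpha)$. Result 2 completes the proof.

Results 4 and 5 together show that the width of the window in $c$ is of order $\e$. When $s\ne0$, the peak of (\ref{shape}) is amplified, $T=1/(1-s^2)$, and is accompanied by a reflection $R=s^2/(1-s^2)$. Reflectionless passage, with $T=1$, occurs at the shifted point $c=-2qs$.

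\subsection{Resonance condition and PT defect modes}

The condition $c=0$ explains the empirical rule of Refs.~\cite{ABS,BS}. Consider the limit of Eq.~(\ref{env}) with $\kappa=c/\e$ fixed, in which $|a|=1$. A localized mode proportional to $e^{iD\alpha^2\tau}$ consists of two pieces of the soliton (\ref{sol}) with $k=0$ and constant phases, as for the pinned solitons of~\cite{pinned}. Let $Z_\pm$ be their centers. The matching condition becomes
\[
|Z_+|=|Z_-|,\qquad \alpha\,(a\tanh\alpha Z_+-\bar a\tanh\alpha Z_-)=\kappa .
\]
If $Z_+=Z_-$, the left side is imaginary, which forces $\kappa=0$. If $Z_+=-Z_-$, the norm of the mode relative to that of the free soliton is
\begin{equation}
1-\tanh\alpha Z_-=1+\frac{\kappa}{2\alpha\re a}.
\end{equation}
Hence the limit problem has a mode with the energy and norm of a GS at rest if and only if $\kappa=0$. Near a band edge the nonlinear matching rule reduces to a linear condition, which is the same for all $\alpha$.

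When $f>0$, as in (\ref{gauss}), every band edge has infinitely many resonance curves. To see this, take $\xi=0$ and let $y$ be the solution of $Hy=E_0y$ asymptotic to $\varphi$ at $-\infty$. By Sturm comparison its Pr\"ufer angle at $x=0$ grows without bound as $\eta\to-\infty$. So $y(0)y'(0)=0$ for infinitely many values $\eta_n$. There $y$ is even or odd, hence bounded, and $c=0$. Integrating $(y\,\partial_\eta y'-y'\partial_\eta y)'=fy^2$ gives
\[
aD\,\partial_\eta c=\int fy^2dx\ne0 .
\]
The function $c(\eta,\xi)$ is real and analytic. It is even in $\xi$, because reversing $\xi$ conjugates $M(E_0)$. The implicit function theorem therefore gives curves $\eta=\eta_n+O(\xi^2)$ on which $c=0$. By Result 1 each of them is admissible for small $\xi$.

\section{Direction of incidence and sign of the effective mass}

Incidence from the right is equivalent to reversing $\xi$. This keeps $c$ and reverses $s$. By Eq.~(\ref{gain}), a defect that amplifies a GS reflected from one side damps it by the same amount, to leading order, on the other. At $c=-2qs$, Eq.~(\ref{shape}) gives $T=1$ from both sides, with $R=0$ from the left and $R=4s^2$ from the right.

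An asymmetry can also be seen for slow GSs. For $s\neq0$, Eq.~(\ref{law}) reads
\begin{equation}
\frac{Q(\tau)}{q}=1-\frac\delta s\,(T+R-1)+O(\e/|s|).
\end{equation}
If $-1<\delta/s\le0$, the right side is at least $1-|\delta/s|+O(\e/|s|)$. In this range the total momentum cannot reverse while the envelope remains bounded. Reversing the direction of incidence moves this range to the other side of the resonance.

Complex conjugation of Eq.~(\ref{env}) replaces $(D,\chi,a)$ by $(-D,-\chi,\bar a)$. For a given transfer matrix, therefore, a GS of negative mass scatters like a GS of positive mass \emph{arriving from the opposite side}.

For a weak defect, variation of constants gives, to first order,
\[
c=\frac\eta D\int f\varphi^2dx,\qquad s=-\frac\xi D\int g\varphi\psi\,dx .
\]
For the Gaussian (\ref{gauss}) the two integrals equal $1$ and $\Delta^2$, up to terms exponentially small in $\Delta^2$. Equation (\ref{gain}) becomes
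\begin{equation}
R\simeq1-4q\Delta^2\,\xi/\eta .
\end{equation}
With positive mass ($q>0$) and $\eta<0$, it gives $R>1$ for $\xi>0$ and $R<1$ for $\xi<0$. Reversing both the mass and the defect keeps $\xi/\eta$ but reverses $q$, so $R-1$ changes sign. Both predictions agree with the signs reported in~\cite{ABS}. The second was attributed there to the different widths of the two GSs. The formula shows that it occurs for equal widths as well.

\section{Conclusions}

We have derived the scattering of band-edge GSs by PT defects from the periodic NLSE. The lattice with the defect is linearly stable under a criterion on its transfer matrix at real energies. Transmission is confined to windows $|c|=O(\e)$, whose centers reproduce the defect mode rule. The gain of norm is tied to the recoil by Eq.~(\ref{law}). This fixes the amplification (\ref{gain}) outside the windows, and Eq.~(\ref{shape}) describes broad GSs inside them.

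The results concern GSs much wider than both the lattice period and the defect, over times of order $\e^{-2}$. Admissibility has been proved for every $\eta$ with small enough $\xi$, but it has not been evaluated for the particular values simulated in~\cite{ABS}. For slow GSs inside a window, beyond the range of Result 5(i), we have the reduction and the law (\ref{law}) while the envelope stays bounded, but no closed formula for $T$. In particular, we do not prove the one-way transmission seen in~\cite{ABS}.

\appendix

\section{Proof of Result 1}

We construct an operator $\mathcal C$ commuting with $H$, in the spirit of~\cite{BBJ}. The use of a wave equation for the kernel of a metric comes from~\cite{Most,KSZ}. The new points are that the kernel stays localized along the whole lattice, and that $\mathcal C^2=1-s(H)^2$.

Put $V=V_{ol}+V_d$. We use two standard facts.

(a) The solution of $Hy=k^2y$ with $y(0)=1$, $y'(0)=ik$ has the form $y_k=e^{ikx}+\int_{-x}^x\mathcal K(x,t)e^{ikt}dt$. This transformation has an inverse of the same form~\cite{Mar}. For bounded $V$, iteration of the Goursat problems for the two kernels gives the majorant $C|x|\sum_n(Cx^2)^n/(n!)^2$, so both grow at most exponentially. Consequently, if $u$ decays faster than every exponential, then $\int uy_k\,dx=\int m(t)e^{ikt}dt$, where $m$ has the same decay. Moreover $m=0$ implies $u=0$.

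(b) The propagator $\cos(t\sqrt H)$ of $u_{tt}+Hu=0$ has the kernel
\[
\tfrac12[\delta(x-z-t)+\delta(x-z+t)]+w(t,x,z).
\]
Here $w$ vanishes for $|x-z|>|t|$ and $|w|\le Ce^{C|t|}$. This follows by iterating d'Alembert's formula.

\emph{1. The kernel.} We seek $K(x,z)=K(z,x)$ such that
\begin{equation}\label{gou}
H_xK=H_zK,\qquad K(x,-x)=-\frac{i\xi}2\int_x^\infty g(x')\,dx' .
\end{equation}
In the variables $p=(x-z)/2$ and $r=(x+z)/2$, it suffices to solve
\[
\partial_rK(p,r)=-\int_p^\infty[V(r+p')-V(r-p')]\,K(p',r)\,dp' .
\]
The data at $r=0$ are even in $p$, and the bracket is odd in $p'$. The right side therefore maps even functions to even functions. On these it has norm at most $2\sup|V|/\gamma$ with respect to $\sup_pe^{\gamma|p|}|K|$.

So there is a unique even solution for all $r$. Differentiating the equation shows that $K$ is smooth. Each of its derivatives is $O(e^{-\gamma|p|+|r|})$ for every $\gamma$. Uniqueness and PT symmetry give
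\begin{equation}\label{ksym}
\overline{K(-x,-z)}=-K(x,z).
\end{equation}

\emph{2. A bound uniform along the lattice.} If $Hy=\lambda y$, then $Ky=\int K(x,z)y(z)dz$ solves the same equation. Put
\[
Y=y(x)y(z),\qquad J_1=KY_x-K_xY,\qquad J_2=KY_z-K_zY .
\]
Then $\partial_xJ_1=\partial_zJ_2$ and $J_2(x,0)=J_1(0,x)$. Integration over the quadrant $x>0>z$, where $|r|\le p$, gives $\int_{\mathbb R}J_1(0,z)dz=0$. This says that the Wronskian of $Ky$ and $y$ vanishes. Since $y$ is an arbitrary solution, $K$ acts on the solution space as a scalar $\ell(\lambda)$.

By (a), $\ell(k^2)=(Ky_k)(0)=\int m(t)\cos kt\,dt$, where $m$ is even and decays faster than every exponential. The operators $K$ and $\int m(t)\cos(t\sqrt H)dt$ agree on every $y_k$. By (a) their kernels coincide, and (b) gives
\begin{equation}\label{kb}
K=\int m(t)\cos(t\sqrt H)\,dt,\qquad |K(x,z)|\le C_\gamma e^{-\gamma|x-z|}\quad\text{for every }\gamma .
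\end{equation}
The construction is continuous in $(\eta,\xi)$ in these weighted norms. The same argument applies to the symmetric kernel $H_xK$. Thus both $K$ and $HK$ are bounded in $L^2$.

\emph{3. The metric.} Let $\mathcal P$ be the parity operator, and define
\begin{equation}
\mathcal C(x,z)=\delta(x+z)+\sgn(x+z)K(x,z),\qquad\Theta=\mathcal{PC}.
\end{equation}
These operators are bounded and norm continuous in $(\eta,\xi)$, and $\Theta=1$ at $\xi=0$. By Eq.~(\ref{gou}),
\[
(H_x-H_z)\,\mathcal C=\delta(x+z)\Big[2i\xi g(x)-4\frac{d}{dx}K(x,-x)\Big]=0 .
\]
Hence $\mathcal C$ preserves the domain of $H$ and commutes with $H$. Since $\mathcal PH=H^\dagger\mathcal P$, we get $\Theta H=H^\dagger\Theta$. Equation (\ref{ksym}) and the symmetry of $K$ show that $\Theta$ is self-adjoint.

\emph{4. The square of $\mathcal C$.} If $Hy=\lambda y$, then $\mathcal Cy$ is a solution which approaches $y(-x)\pm\ell y(x)$ rapidly as $x\to\pm\infty$. In the basis (even, odd), its coordinates are $(\sigma_3M-\ell){\bf v}_-$ at $-\infty$ and $(\sigma_3+\ell M){\bf v}_-$ at $+\infty$. These are related by $M$, whence
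\[
(\sigma_3M)^2-2\ell\,\sigma_3M=1 .
\]
Since $\det\sigma_3M=-1$, the Cayley--Hamilton theorem gives $\ell=\frac12{\rm tr}\,\sigma_3M=is(\lambda)$. The same relation shows that $\mathcal C^2y=(1+\ell^2)y$. The integral operator $\mathcal C^2-1-K^2$ thus annihilates all $y_k$, and by (a)
\begin{equation}\label{sq}
\mathcal C^2=1+K^2 .
\end{equation}

\emph{5. The spectrum of $K$.} Let $G=(H-\lambda_0)^{-1}$ be a resolvent. Take a maximal commutative algebra of bounded operators containing $G$, $K$, $HK$ and all $\cos(t\sqrt H)$. The spectrum of each of these operators is the set of its values on the characters $\omega$ of the algebra.

If $\omega(G)=0$, then $\omega(K)=0$, because $K=G\,(H-\lambda_0)K$. Otherwise $\omega(G)=(\lambda-\lambda_0)^{-1}$ with $\lambda$ in the spectrum of $H$, and every such $\lambda$ occurs. The function $\omega(\cos(t\sqrt H)G^2)$ is then even in $t$ and solves $u''=-\lambda u$. So $\omega(\cos t\sqrt H)=\cos t\sqrt\lambda$, and Eq.~(\ref{kb}), multiplied by $G^2$, gives $\omega(K)=\ell(\lambda)$. By (\ref{sq}),
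\begin{equation}\label{map}
{\rm spec}\,\mathcal C^2\cup\{1\}=\{1-s(\lambda)^2:\lambda\in{\rm spec}\,H\}\cup\{1\}.
\end{equation}

\emph{6. Positivity.} If $\Theta$ is positive and invertible, then $\Theta^{1/2}H\Theta^{-1/2}$ is self-adjoint. Let $(\eta,\xi)$ be admissible, and suppose that $\Theta$ first loses invertibility at a point $\xi_1$ of the segment from $0$ to $\xi$. Before that point the spectrum of $H$ is real.

Since $V_d$ is relatively compact, nonreal spectrum consists of isolated eigenvalues of finite multiplicity. These persist under small changes of $\xi$. So the spectrum is real at $\xi_1$ too. Admissibility and (\ref{map}) then make $\mathcal C$ invertible at $\xi_1$, a contradiction.

Conversely, suppose that $\Theta$ is positive and invertible along the segment. Then $\mathcal C$ is similar to the invertible self-adjoint operator $\Theta^{1/2}\mathcal P\Theta^{1/2}$, and (\ref{map}) gives admissibility. The admissible set is therefore open and contains $\xi=0$.

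Finally, $\|e^{-itH}\|\le\|\Theta\|^{1/2}\|\Theta^{-1}\|^{1/2}$. The group commutes with $H$, so it is uniformly bounded in $H^2$ as well, and in $H^1$ by interpolation.

\section{Proof of Result 2}

\emph{1. The linear envelope problem.} Write $s=\sin\theta$ with $|\theta|<\pi/2$. For $X>0$ set
\[
B_1=A(X)+e^{-i\theta}A(-X),\qquad B_2=A(X)-e^{i\theta}A(-X).
\]
This transformation has determinant $-2\cos\theta$. By Eq.~(\ref{M}), $M(E_0)\sigma_3=is+S$, where $S$ is real and traceless and $S^2=\cos^2\theta$.

Put ${\bf u}=(A^-,-\e A_X^-)$. The matching condition says that the boundary values $(B_j,\e\partial_XB_j)$ equal $(S+\cos\theta){\bf u}$ and $(S-\cos\theta){\bf u}$. These range independently over the two real eigenlines of $S$. Thus $B_1$ and $B_2$ satisfy separate self-adjoint boundary conditions. The linear part of (\ref{env}) therefore generates a group that is bounded in $L^2$, uniformly in $\e$ and in the defect.

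\emph{2. Regularity and comparison.} Replace $|A|^2A$ by a smooth function $\mathcal N(A)$ of compact support which agrees with it for $|A|\le2\Lambda$. The modified problem has a unique global $L^2$ solution. The formal time derivatives at $\tau=0$ are smooth and vanish near $X=0$, so they satisfy the matching condition. We may therefore differentiate in $\tau$, the estimates being justified by difference quotients as in~\cite{Kato}.

Let $A_j=\partial_\tau^jA$. Gronwall's inequality bounds $\|A\|$ and $\|A_1\|$. Suppose that all time derivatives of order less than $j$ are bounded in $L^2$. The equation then bounds those of order at most $j-2$ in $H^2$ on each half-line, and it gives $\|A_{j-1}\|_{H^2}\le C(1+\|A_j\|)$. By the chain rule,
\[
\|\partial_\tau^j\mathcal N(A)\|\le C(1+\|A_j\|),
\]
and Gronwall's inequality bounds $\|A_j\|$. Bounds on the $X$ derivatives follow from the equation. Equation (\ref{inv}) then gives $\partial_\tau^jA^\pm=O(\mu)$.

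For the modified problem, Eq.~(\ref{comp}) follows from Gronwall's inequality, with $\Lambda\ge\sup|\hat A|$. By (\ref{interp}), $\sup|A-\hat A|$ is small. The cutoff is thus inactive, which proves the comparison estimate.

\emph{3. Expansion away from the defect.} Put $\Psi=\e ue^{-iE_0t}$. Equation (\ref{nls}) becomes
\[
\mathcal R(u)\equiv iu_\tau-\e^{-2}(H-E_0)u-\sigma|u|^2u=0 .
\]
Let $\mathcal R_0$ be the same expression with $H_0$ in place of $H$. On each half-line we use the usual multiple-scale expansion~\cite{Busch},
\[
U=A\varphi+\e A_X\varphi_1+\e^2u_2+\e^3u_3 .
\]
The terms of order $\e^{-2}$ and $\e^{-1}$ in $\mathcal R_0(U)$ vanish. At order one we need
\[
(H_0-E_0)u_2=A_{XX}[(1-D)\varphi+2\varphi_1']+|A|^2A\,(\chi\varphi-\sigma\varphi^3).
\]
This is solvable by the definitions of $D$ and $\chi$, and $u_2$ has the parity of $\varphi$ in the fast variable. At order $\e$ the source for $u_3$ has the opposite parity, so that equation is solvable too. Hence $\mathcal R_0(U)=O(\e^{3/2})$ in $H^1(dx)$ on each half-line.

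\emph{4. Matching.} Put $y_\pm=A^\pm\varphi+\e A_X^\pm\psi$. By the matching condition, there is a solution $y(x,\tau)$ of $Hy=E_0y$ with asymptotics $y_\pm$. Let $\rho(x)$ be smooth, zero near the origin and equal to one for $|x|\ge1$. Define
\[
u_a=y+\rho\,(U-y_\pm)\qquad(\pm x>0).
\]
The envelope equation gives $A_{XX}^\pm=O(\mu)$. By Taylor's formula,
\[
U-y_\pm=O\big(\e^2\mu(1+|x|)^3\big),
\]
and similar bounds hold for the derivatives. A direct calculation gives $\mathcal R(u_a)=\rho\mathcal R_0(U)+F$, where
\[
F=i\partial_\tau(y-\rho y_\pm)-\e^{-2}\big([H_0,\rho]+V_d\rho\big)(U-y_\pm)-\sigma\big(|u_a|^2u_a-\rho|U|^2U\big).
\]
Both $F$ and $F_\tau$ are rapidly decreasing in $x$, with bounds $O(\mu)$.

\emph{5. Removal of $F$.} Let $n$ solve $(H-E_0)n=F$ and decrease rapidly at $-\infty$. At $+\infty$ it equals $\beta_0\varphi+\beta_1\psi$ up to a rapidly decreasing term, with $\beta_j(\tau)=O(\mu)$. Let $\vartheta(X)$ be a smooth step, zero for $X<1$ and one for $X>2$. Put
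\[
B=\vartheta(X)(\e^2\beta_0+\e\beta_1X),\qquad u_c=\e^2n-B\varphi-\e B_X\varphi_1 .
\]
For $X>2$ the nondecaying part of $n$ cancels. For $0<X<2$ we have $u_c=O(\e\mu)$. Hence $u_c$ and $\partial_\tau u_c$ are $O(\e^{1/2}\mu)$ in $H^1$. Moreover
\[
\e^{-2}(H-E_0)u_c=F+B_{XX}(\varphi+2\varphi_1')+\e B_{XXX}\varphi_1-\e^{-2}V_d(B\varphi+\e B_X\varphi_1).
\]
The terms with $B_{XX}$ and $B_{XXX}$ are $O(\e\mu)$ and are supported in $1\le X\le2$. The last term is smaller than any power of $\e$. Therefore
\[
\|\mathcal R(u_a+u_c)\|_{H^1}=O(\e^{1/2}\mu).
\]

\emph{6. The error.} Let $w=u-u_a-u_c$. By (\ref{init}), $\|w(0)\|_{H^1}=O(\e^{1/2}\mu)$. The approximation and its $x$ derivative are uniformly bounded. As long as $\|w\|_{H^1}\le1$, Result 1 and Duhamel's formula give
\[
\|w(\tau)\|_{H^1}\le C\e^{1/2}\mu+C\int_0^\tau\|w\|_{H^1}\,d\tau' .
\]
For small $\e$ the solution thus exists up to $\tau_0$, and $\|w\|_{H^1}=O(\e^{1/2}\mu)$. Since $\|u_a-A\varphi\|=O(1)$ and $\|u(0)\|$ is of order $\e^{-1/2}$, the first estimate in (\ref{red}) follows.

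On either half-line, replacing $u$ by $u_a$ changes $\int|u|^2dx$ by $O(\mu)$. Replacing $u_a$ by $U$ changes it by $O(\mu^2)$. Next,
\[
\int|U|^2dx=\int\big[|A|^2\varphi^2+\e(|A|^2)_X\varphi\varphi_1\big]dx+O(\e).
\]
The periodic functions $\varphi^2-1$ and $\varphi\varphi_1$ have zero mean. Integrating by parts twice against the first and once against the second bounds their contributions by $O(|A^\pm|^2+\e)=O(\mu)$. Thus
\[
\e\int|u|^2dx=\int|A|^2dX+O(\e\mu)
\]
on each half-line, which proves the remaining estimates in (\ref{red}).

\end{document}
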